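\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{On a quadratic analogue of the Pizzato--Sano--Tasin Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pizzato--Sano--Tasin Conjecture bounds the largest hook of a simultaneous
core partition by the amplitude of a regular pair. We prove the corresponding
sharp bound for the size of the partition, for every regular pair and in every
codimension. It extends the theorem of Olsson--Stanton to any number of moduli,
and its extremal cases are exactly the cyclotomic numerical semigroups.
The original conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

A pair $(d;a)=(d_1,\dots,d_c;a_0,\dots,a_n)$ of positive integers, called
{\em degrees} and {\em weights}, is {\em regular} if every integer $m\ge2$
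divides at least as many degrees as weights. We always assume $c\le n$, so that
$\gcd(a_0,\dots,a_n)=1$, and we write
$$\rho=n+1-c,\qquad \delta=\sum_j d_j-\sum_i a_i,\qquad
Q=\sum_j d_j^2-\sum_i a_i^2 .$$
In their work on effective non-vanishing for weighted complete intersections,
Pizzato, Sano and Tasin proposed the following.

\medskip
\noindent{\bf Conjecture.} \cite[4.8]{PST} {\em Let $(d;a)$ be a regular pair
with $a_i\ne1$ and $d_j\ne a_i$ for all $i,j$. Then the Frobenius number of the
semigroup $\langle a_0,\dots,a_n\rangle$ is at most the amplitude $\delta$.}
\medskip

The conjecture has been studied in low codimension by Jiang--Yu \cite{JY} and
Passantino \cite{P}. It can be read as a statement about partitions. Call a
partition an {\em $a$-core} if none of its hook lengths is divisible by any of
the weights. Then the Frobenius number is the largest hook length occurring in
an $a$-core, cf.\ (\ref{semi}).

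The other basic extremal problem for $a$-cores concerns their size $|\lambda|$.
For two coprime moduli $s,t$, Olsson and Stanton \cite{OS} proved that the
maximum is $(s^2-1)(t^2-1)/24$. For more moduli the maximum is known in special
families, such as consecutive integers \cite{AL,X}; see also \cite{Ag}.

A third problem will enter through the case of equality. For a numerical
semigroup $S$ set $H_S(x)=\sum_{s\in S}x^s$. Following Ciolan,
Garc\'{\i}a-S\'anchez and Moree \cite{CGM}, one calls $S$ {\em cyclotomic} if all
the roots of the polynomial $(1-x)H_S(x)$ are roots of unity. They conjectured
that these semigroups are exactly the complete intersections. This was recently
verified for four generators \cite{Xi}.

Our result connects the three problems.

\medskip
\noindent{\bf Theorem.} {\em Let $(d;a)$ be any regular pair. Then every
$a$-core $\lambda$ satisfies
$$|\lambda|\ \le\ \frac{Q+\rho}{24\rho}.$$
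The bound is attained if and only if the semigroup $S$ generated by all the
weights and degrees satisfies
$$H_S(x)^{\rho}=\prod_j(1-x^{d_j})\Big/\prod_i(1-x^{a_i}).$$
In that case $S$ is cyclotomic, and the partition of $S$ is the only extremal
$a$-core. Every cyclotomic numerical semigroup occurs in this way with $\rho=1$.}
\medskip

The pair $(st;s,t)$ gives the theorem of Olsson--Stanton. The general case
cannot be reached by merging the moduli two at a time, cf.\ (\ref{trees}). We
also obtain a criterion for cyclotomicity which involves only the gaps of $S$
and linear inequalities (\ref{lp}).

We prove neither of the two conjectures above. For the Frobenius number $F$ we
obtain only the estimate
$$\rho F\le\delta+2\sqrt{\delta\varepsilon},$$
where $\varepsilon$ measures the defect in the Theorem, cf.\ (\ref{frob}).

The closest earlier inequality of this kind known to us is that of Neumann and
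Wahl \cite[\S3]{NW}. For the pairs coming from rooted splice diagrams it bounds
the number of gaps, and equality holds exactly under their semigroup conditions.
For such pairs the Theorem is a second order counterpart, in which the Milnor
number is replaced by the Casson invariant of a knot, cf.\ (\ref{knots}).

Section 2 reviews regular pairs and cores. Section 3 contains an exact formula
for the defect, together with a rigidity statement. The Theorem and its
consequences are proved in section 4.

The main difficulty with an arbitrary regular pair is that its degrees need not
lie in the semigroup generated by its weights. The product in the Theorem is then
not the Hilbert series of a complete intersection with these weights and degrees,
and it may have negative coefficients. In the formula of section 3 such degrees
contribute with the favorable sign, so no hypothesis on them is needed.

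\section{Regular pairs and cores (review)}

\subsection{Regular exponents}\label{exp}
It is convenient to allow real multiplicities. Let $e=(e_k)_{k\ge1}$ be a
finitely supported sequence of real numbers. For a root of unity $\zeta$ set
$$f(\zeta)=\sum_{k:\ \zeta^k=1}e_k ,$$
and write
$$\rho=-f(1),\qquad \delta=\sum_k k\,e_k,\qquad Q=\sum_k k^2e_k .$$
We call $e$ {\em regular} if $\rho>0$ and $f(\zeta)\ge0$ for all $\zeta\ne1$.
The second condition says that $\sum_{m\mid k}e_k\ge0$ for every $m\ge2$.

A pair $(d;a)$ defines the sequence
$$e_k=\#\{j: d_j=k\}-\#\{i: a_i=k\}.$$
The pair is regular if and only if $e$ is, and the two definitions of
$\rho,\delta,Q$ agree. In this case $f(\zeta)$ is the order of vanishing of
$\prod_k(1-x^k)^{e_k}$ at $\zeta$.

For regular $e$, and for a function $u$ defined at the roots of unity other than
$1$, we put
$$\|u\|^2=\sum_{\zeta\ne1}f(\zeta)\,|u(\zeta)|^2 .$$
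The sum is finite, and $\|\cdot\|$ is a seminorm.

\subsection{Partitions and sets of integers}\label{maya}
We use the standard boundary path description of partitions, cf.\ \cite{An,KN}.
Call $M\subset\Z$ a {\em Maya set} if it is bounded below and contains all large
integers. Read the elements of $M$ as horizontal steps and the other integers as
vertical steps. The resulting path bounds the diagram of a partition
$\lambda(M)$. Every partition arises from a Maya set, which is unique up to
translation.

The boxes of $\lambda=\lambda(M)$ correspond to the pairs $(u,v)$ with $u\in M$,
$v\notin M$ and $u<v$. The hook length of such a box is $v-u$. For $h,k\ge1$ set
$$r(h)=\#\{u\in M: u+h\notin M\},\qquad w_k(\lambda)=\sum_{j\ge1}r(jk).$$
Thus $|\lambda|=\sum_h r(h)$, and $w_k(\lambda)$ counts the hook lengths
divisible by $k$. Clearly
\begin{equation}\label{eq:core}
w_k(\lambda)=0\quad\Longleftrightarrow\quad M+k\subset M .
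\end{equation}

The series $H_M(x)=\sum_{u\in M}x^u$ differs from $1/(1-x)$ by a Laurent
polynomial, and we regard it as a rational function. Since
$1/(1-x)=-\sum_{v<0}x^v$ for $|x|>1$, we have
\begin{equation}\label{eq:infty}
H_M(x)=-\sum_{v\notin M}x^v\qquad (|x|>1).
\end{equation}

\subsection{Semigroups}\label{semi}
A numerical semigroup $S$ is a Maya set. Let $v_1<\dots<v_g$ be its gaps. There
are $v_i-(i-1)$ elements of $S$ below $v_i$, hence
\begin{equation}\label{eq:size}
|\lambda(S)|=\sum_{i=1}^g v_i-\binom g2 .
\end{equation}
Suppose that $S=\langle a_0,\dots,a_n\rangle$. By \eqref{eq:core}, $\lambda(M)$ is
an $a$-core if and only if $M+S\subset M$. Therefore all the hook lengths of an
$a$-core are gaps of $S$. Conversely, every gap $v$ is the hook length of the box
$(0,v)$ of the $a$-core $\lambda(S)$. This gives the reformulation of the
Conjecture used in the introduction.

The next identity is classical. For instance, it is a specialization of the
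character formula for the tangent spaces of the Hilbert scheme of points in the
plane \cite[Ch.~5]{Na}. We include a direct proof.

\subsection{Lemma}\label{hook}
{\em For every Maya set $M$,}
$$H_M(x)H_M(x^{-1})=\frac1{(1-x)(1-x^{-1})}-\sum_{h\ge1}r(h)\,(x^h+x^{-h}).$$

\begin{proof}
Choose $N$ such that $M$ contains all the integers $\ge N$, and let
$U=\{u\in M:u<N\}$. Then $H_M=\sum_{u\in U}x^u+x^N/(1-x)$. For $k\ge1$ one has
$$\frac{x^k}{1-x}+\frac{x^{-k}}{1-x^{-1}}=\frac{x^k-x^{1-k}}{1-x}
=-\sum_{|j|<k}x^j .$$
Applying this with $k=N-u$, we get
$$H_M(x)H_M(x^{-1})-\frac1{(1-x)(1-x^{-1})}
=\sum_{u,u'\in U}x^{u'-u}-\sum_{u\in U}\ \sum_{|j|<N-u}x^j .$$
The right hand side is invariant under $x\mapsto x^{-1}$, and its constant term
is zero. For $h\ge1$ its coefficient at $x^h$ is
$$\#\{u\in U:u+h\in U\}-\#\{u\in U:u+h<N\}=-r(h). \qedhere$$
\end{proof}

\section{Roots of unity and the size formula}

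Throughout this section $M$ is any Maya set and $\lambda=\lambda(M)$.

The number $|\lambda|-k\,w_k(\lambda)$ is the size of the $k$-core of $\lambda$.
Garvan, Kim and Stanton \cite{GKS} expressed that size as a quadratic function on
a lattice. The following is a Fourier form of their expression. What matters for
us is that the summands do not depend on $k$.

\subsection{Proposition}\label{parseval}
{\em For every $k\ge1$,}
$$\sum_{\zeta^k=1,\ \zeta\ne1}|H_M(\zeta)|^2
=\frac{k^2-1}{12}+2|\lambda|-2k\,w_k(\lambda).$$

\begin{proof}
On the unit circle $H_M(x^{-1})=\overline{H_M(x)}$. Sum the identity of
(\ref{hook}) over the $k$-th roots of unity $\zeta\ne1$. The first term gives the
well-known sum $\sum_\zeta|1-\zeta|^{-2}=(k^2-1)/12$. The sum of
$\zeta^h+\zeta^{-h}$ equals $2k-2$ if $k\mid h$, and it equals $-2$ otherwise.
\end{proof}

\subsection{Theorem}\label{formula}
{\em For every regular sequence $e$,}
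$$\frac{Q+\rho}{24}-\rho\,|\lambda|
\ =\ \frac12\,\|H_M\|^2+\sum_k k\,e_k\,w_k(\lambda).$$

\begin{proof}
Multiply (\ref{parseval}) by $e_k$ and sum over $k$. On the left hand side
$|H_M(\zeta)|^2$ appears with coefficient $f(\zeta)$. Since $\sum_k e_k=-\rho$,
we obtain
$$\|H_M\|^2=\frac{Q+\rho}{12}-2\rho|\lambda|-2\sum_k k\,e_k\,w_k(\lambda).
\qedhere$$
\end{proof}

\subsection{}
The condition $\|H_M\|=0$ says only that $H_M$ vanishes wherever $f$ is positive.
By itself it neither fixes the multiplicities of these zeros nor excludes other
zeros. We show next that it does both, once $M$ is stable under the support of
$e$.

\subsection{Proposition}\label{rigid}
{\em Let $e$ be regular and $\min M=0$. Assume that $\|H_M\|=0$, and that
$M+k\subset M$ whenever $e_k\ne0$. Then
$$H_M(x)^\rho=\prod_k(1-x^k)^{e_k}$$
as formal power series. Moreover, $M$ is the semigroup generated by
$\{k:e_k\ne0\}$, and it is cyclotomic.}

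\begin{proof}
Write $H=H_M$, and consider the logarithmic derivative of the product:
$$L(x)=\sum_k e_k\,\frac{k\,x^k}{x^k-1}.$$
Its poles lie at roots of unity, and its principal part at $\zeta$ is
$f(\zeta)\,\zeta/(x-\zeta)$. If $\zeta\ne1$ and $f(\zeta)\ne0$, then
$H(\zeta)=0$. Hence $LH$ has no pole in $\C^*\setminus\{1\}$.

At $x=1$ both $\rho\,xH'$ and $LH$ have leading term $\rho/(x-1)^2$, while $H$
has a simple pole. Therefore there is a constant $\kappa$ such that
$$G=\rho\,xH'-LH-\kappa H$$
has no pole in $\C^*$. Thus $G$ is a Laurent polynomial.

We expand $G$ in two ways. For $|x|<1$ we have
$$L=-\sum_k k\,e_k\,(x^k+x^{2k}+\cdots).$$
As $M+k\subset M$ for each $k$ occurring here, all the exponents of $G$ lie in
$M$. For $|x|>1$ we have
$$L=\sum_k k\,e_k\,(1+x^{-k}+x^{-2k}+\cdots).$$
The set $\Z\setminus M$ is stable under subtraction of each such $k$. By
\eqref{eq:infty}, all the exponents of $G$ lie in $\Z\setminus M$. Hence $G=0$.

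So $\rho\,xH'/H=L+\kappa$. Since $H(0)=1$ and $L(0)=0$, we get $\kappa=0$, and
integration gives the product formula. Every zero of $H$ is a pole of $L$, hence
a root of unity.

Finally, let $T$ be the semigroup generated by $\{k:e_k\ne0\}$. Then $T\subset M$,
because $0\in M$ and $M+T\subset M$. On the other hand, all the exponents of
$H=\prod_k(1-x^k)^{e_k/\rho}$ lie in $T$. Hence $M=T$.
\end{proof}

\section{The proof of the main theorem}

\subsection{The inequality}\label{ineq}
Let $(d;a)$ be a regular pair and let $\lambda=\lambda(M)$ be an $a$-core. Set
$$\varepsilon(\lambda)=\frac{Q+\rho}{24}-\rho\,|\lambda| .$$
Since $w_{a_i}(\lambda)=0$ for all $i$, formula (\ref{formula}) becomes
\begin{equation}\label{eq:defect}
\varepsilon(\lambda)=\frac12\,\|H_M\|^2+\sum_{j}d_j\,w_{d_j}(\lambda).
\end{equation}
The right hand side is non-negative, which proves the inequality of the Theorem.

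\subsection{The case of equality}\label{equal}
Let $S$ be generated by all the weights and degrees.

Assume that $\varepsilon(\lambda)=0$, and translate $M$ so that $\min M=0$. By
\eqref{eq:defect} and \eqref{eq:core}, we have $\|H_M\|=0$ and $M+S\subset M$. In
particular $S\subset M$. By (\ref{rigid}), $M$ is generated by a subset of $S$, so
$M=S$. The same proposition gives the product formula and shows that $S$ is
cyclotomic.

Conversely, assume the product formula for $H_S^\rho$. Then $H_S(\zeta)=0$
whenever $f(\zeta)>0$. Moreover, $\lambda(S)$ is an $a$-core with
$w_{d_j}(\lambda(S))=0$ for all $j$. Hence $\varepsilon(\lambda(S))=0$.

\subsection{Realization}\label{real}
Now let $S$ be any cyclotomic numerical semigroup. Each cyclotomic polynomial is,
up to sign, a product of integral powers of binomials $1-x^k$. Hence
$H_S=\prod_k(1-x^k)^{e_k}$ for a finitely supported integer sequence $e$. The
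only pole of $H_S$ in $\C$ is the simple pole at $1$, so $e$ is regular with
$\rho=1$.

We claim that $e_k=0$ for every gap $k$. All the exponents of the power series
$xH_S'/H_S$ lie in $S$, and its coefficient at $x^v$ is $-\sum_{k\mid v}k\,e_k$.
So this sum vanishes when $v$ is a gap. Every divisor of a gap is a gap, and the
claim follows by induction on $v$.

Take $k$ as a degree $e_k$ times if $e_k>0$, and as a weight $-e_k$ times if
$e_k<0$. This is a regular pair whose entries lie in $S$. They generate $S$,
because all the exponents of the product lie in the semigroup that they generate.
This completes the proof of the Theorem. \qed

\subsection{Corollary}\label{lp}
{\em Let $S$ be a numerical semigroup with gaps $v_1,\dots,v_g$. Let $e$ be a
finitely supported real sequence such that
$$\sum_k e_k=-1,\qquad \sum_{m\mid k}e_k\ge0\ \ (m\ge2),\qquad
e_{v_i}\ge0\ \ (1\le i\le g).$$
Then
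$$1+\sum_k k^2e_k\ \ge\ 24\sum_{i=1}^g v_i-12\,g(g-1).$$
Some such $e$ gives equality if and only if $S$ is cyclotomic. In that case the
extremal $e$ is unique and integral.}

\begin{proof}
Apply (\ref{formula}) to $M=S$. The number $w_k(\lambda(S))$ is zero for $k\in S$
and positive for $k\notin S$. Hence all the terms on the right hand side are
non-negative, and \eqref{eq:size} gives the inequality.

If equality holds, then $\|H_S\|=0$ and $e$ is supported in $S$. By
(\ref{rigid}), $S$ is cyclotomic and $H_S=\prod_k(1-x^k)^{e_k}$. This identity
determines $e$, so $e$ is the integer sequence of (\ref{real}). Conversely, if $S$
is cyclotomic, that sequence satisfies the constraints and makes the right hand
side of (\ref{formula}) vanish.
\end{proof}

We now return to the Frobenius number.

\subsection{Proposition}\label{frob}
{\em Let $(d;a)$ be a regular pair with no weight equal to $1$. Let
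$T=\langle a_0,\dots,a_n\rangle$, let $F$ be its Frobenius number, and set
$\varepsilon=\varepsilon(\lambda(T))$. Then $\delta\ge0$ and
$$\rho F\ \le\ \delta+2\sqrt{\delta\,\varepsilon}.$$
In particular, the Conjecture holds for $(d;a)$ if
$4\varepsilon\le(\rho-1)^2\delta$.}

\begin{proof}
Set $M=(T\setminus\{0\})\cup\{F\}$, $\lambda=\lambda(T)$ and
$\lambda'=\lambda(M)$. The boxes of $\lambda'$ are the boxes $(u,v)$ of $\lambda$
with $u\ne0$ and $v\ne F$. Hence $w_k(\lambda')\le w_k(\lambda)$ for all $k$, and
$\lambda'$ is an $a$-core.

The omitted boxes are $(0,F)$ and, for each $0<j<F$, exactly one of $(0,j)$ and
$(j,F)$. So $|\lambda|-|\lambda'|=F$. Put $z(x)=x^F-1$, so that $H_M=H_T+z$.
Then \eqref{eq:defect} gives
$$\rho F=\varepsilon(\lambda')-\varepsilon(\lambda)
\le\frac12\big(\|H_T+z\|^2-\|H_T\|^2\big)
\le\frac12\|z\|^2+\|H_T\|\,\|z\| .$$

The sum of $|z(\zeta)|^2$ over the $k$-th roots of unity is $0$ if $k\mid F$, and
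it is $2k$ otherwise. No weight divides $F$, therefore
$$\|z\|^2=2\delta-2\sum_{j:\ d_j\mid F}d_j\le2\delta .$$
Finally, $\|H_T\|^2\le2\varepsilon$ by \eqref{eq:defect}.
\end{proof}

\subsection{Remarks}\label{knots}
(1) Suppose that $S=\langle a_0,\dots,a_n\rangle$ is a complete intersection with
relations of degrees $d_1,\dots,d_n$. Then
$H_S=\prod_j(1-x^{d_j})/\prod_i(1-x^{a_i})$. By the Theorem, the largest $a$-core
has size exactly
$$\frac1{24}\Big(1+\sum_j d_j^2-\sum_i a_i^2\Big).$$
So the bound is attained in every codimension.

(2) Let $w$ be a leaf of the splice diagram of an integral homology sphere
singularity link. The Alexander polynomial of the corresponding knot is
$$\Delta(x)=(1-x)\prod_{v\ne w}(1-x^{\ell_{wv}})^{\operatorname{val}(v)-2},$$
where the $\ell_{wv}$ are the linking numbers and $\operatorname{val}(v)$ is the
valency \cite[\S12]{EN}. As $\Delta$ is a polynomial, this defines a regular pair
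with $\rho=1$. Its weights are the $\ell_{wv}$ of the other leaves $v$.

Let $\widetilde\Delta$ be the symmetrized polynomial with
$\widetilde\Delta(1)=1$. Expansion at $x=1$ gives
$\frac12\widetilde\Delta''(1)=(Q+1)/24$. This number is the Casson invariant of
the knot. Hence, if $S$ is generated by the weights, then
$$\frac12\,\widetilde\Delta''(1)\ \ge\ \sum_{i=1}^g v_i-\binom g2,$$
with equality if and only if $\Delta=(1-x)H_S$.

\subsection{Tree pairs}\label{treedef}
There is a simple way to produce regular pairs from given weights. Take a rooted
binary tree whose leaves are some of the weights, each used at most once, with
greatest common divisor $1$. For a vertex $v$ let $g_v$ be the greatest common
divisor of the leaves below $v$. To an inner vertex $v$ with children $v',v''$
attach the degree $l_v=\lcm(g_{v'},g_{v''})$.

The resulting {\em tree pair} is regular with $\rho=1$. Indeed, its product
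telescopes to
$$\frac1{1-x}\ \prod_{v\ \mathrm{inner}}
\frac{(1-x^{l_v})(1-x^{g_v})}{(1-x^{g_{v'}})(1-x^{g_{v''}})},$$
and each factor indexed by $v$ is a polynomial. Write $g_{v'}=\alpha_vg_v$ and
$g_{v''}=\beta_vg_v$. The same telescoping gives
\begin{equation}\label{eq:tree}
\delta+1=\sum_v g_v(\alpha_v-1)(\beta_v-1),\qquad
Q+1=\sum_v g_v^2(\alpha_v^2-1)(\beta_v^2-1).
\end{equation}

If the leaves are attached one at a time, then $\delta$ is Brauer's bound
\cite{B}. The pair $(pq,6p,6q;2p,3p,2q,3q)$, which improves on Brauer's bound in
\cite{PST}, is also a tree pair. One might therefore hope to reduce both the
Conjecture and the Theorem to tree pairs on the same weights. This is not
possible.

\subsection{Proposition}\label{trees}
{\em There is a family of regular pairs with six weights and $\rho=1$, and a
parameter $N\to\infty$, such that
$$\delta=(1+o(1))N,\qquad Q=(1+o(1))N^2,$$
whereas every tree pair formed from the same weights has
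$\delta\ge(2-o(1))N$ and $Q\ge(2-o(1))N^2$.}

\begin{proof}
For large $X$ choose distinct primes
$$y\in[X,2X],\qquad p_1,p_2,p_3\in[X^4,2X^4],\qquad h_1,h_2,h_3\in[X^6,2X^6].$$
Set $N=yp_1p_2p_3$, so that $X^{13}\le N\le16X^{13}$. The weights are $x_i=N/p_i$
and $z_i=p_ih_i$ for $i=1,2,3$. The degrees are
$$N,\quad N/y,\quad yz_1,\quad yz_2,\quad yz_3 .$$

We check regularity. If $m$ divides a weight and $h_i\mid m$, then that weight can
only be $z_i$, and $m\mid yz_i$. The other divisors $m\ge2$ of the weights are
listed below, where $i\ne j$.
$$\begin{array}{l|ccccc}
m & y & p_i & yp_i & p_ip_j & yp_ip_j\\ \hline
\text{weights divisible by }m & 3&3&2&1&1\\
\text{degrees divisible by }m & 4&3&2&2&1
\end{array}$$
Hence the pair is regular. All its entries other than $N$ are $O(X^{12})$, which
gives the asymptotics of $\delta$ and $Q$.

Now consider a tree pair. Call an inner vertex $v$ {\em large} if $l_v\ge N$ and
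$\alpha_v,\beta_v>1$. Then $\alpha_v,\beta_v\ge X$. So a large vertex contributes
$(1-o(1))\,l_v$ and $(1-o(1))\,l_v^2$ to the two sums in \eqref{eq:tree}, all of
whose terms are non-negative. It suffices to find two large vertices, or one
large vertex with $l_v\ge X^{14}$. Suppose that neither exists.

Any vertex whose two children are leaves is large, and it has $l_v\ge X^{15}$
unless both leaves are among the $x_i$. Hence there is exactly one such vertex,
and the remaining leaves are attached one at a time. By symmetry we may assume
that the first two leaves are $x_1$ and $x_2$. Their greatest common divisor is
$yp_3$.

Since the root has $g_v=1$, some leaf not divisible by $p_3$ must be attached.
Consider the first one. It is $x_3$, $z_1$ or $z_2$, and only $z_3$ can have been
attached before it. So it is merged with $yp_3$ or with $p_3$. The least common
multiple is $N$ in the case of $x_3$, and at least $X^{14}$ in the other two
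cases. Neither of the two merged numbers divides the other. This gives a second
large vertex, a contradiction.
\end{proof}

\end{document}
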